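\documentclass{amsart}
\usepackage[letterpaper, margin=1.3in]{geometry}
\usepackage{amssymb}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

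\begin{document}
\title{Smooth Fano Hosts for Orbifold Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiem and Lee embedded the derived categories of weighted complete intersection stacks and of various finite quotients into derived categories of Fano orbifolds, and left open whether the hosts can be taken to be Fano manifolds. We construct smooth Fano hosts for complete intersections in projective toric Deligne-Mumford stacks whose equations are either Newton nondegenerate, or ample and Cartier on the coarse space. There is no restriction on the dimension, the stabilizers, or the canonical class. This covers the general member of every family of quasi-smooth weighted complete intersections, and every member when the weights divide the degrees. It also covers quotients of products of abelian covers of the line, and the graded singularity categories of invertible polynomials. The main step removes the stabilizers by toric operations, each of which enlarges the derived category.
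\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect:Intro}

\subsection{Bondal's question and orbifold hosts}
We work over $\bC$. A smooth proper variety or Deligne-Mumford stack $\cX$ is a \emph{Fano visitor} if there is a fully faithful exact functor
$$
  D^b(\cX) \to D^b(Y)
$$
for some Fano manifold $Y$, called a \emph{Fano host}. In 2011, Bondal asked whether every smooth projective variety is a Fano visitor; see \cite{BBF16}. Kiem-Kim-Lee-Lee \cite{KKLL17} gave a positive answer for smooth complete intersections in projective space. Further cases include curves \cite{Narasimhan17,FK18}, general Enriques surfaces \cite{Kuznetsov19,Tufo26}, and many K3 surfaces of Picard rank one \cite{Aravena25}.

When finite groups are present, the construction of \cite{KKLL17} produces hosts with quotient singularities. Kiem-Lee \cite{KL15} therefore allowed the host to be a Fano \emph{orbifold}. They found orbifold hosts for the stacks of quasi-smooth weighted complete intersections, and for a list of varieties that includes classical Godeaux surfaces and product-quotient surfaces. They left open whether such examples have smooth hosts, and whether a Fano manifold can contain a quasi-phantom category. In this paper we construct smooth hosts when the groups involved act diagonally.

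\subsection{Complete intersections in toric stacks}
Let $\cS = [U/\Gamma]$ be a smooth toric Deligne-Mumford stack with projective coarse space \cite{BCS05}. Here $U$ is open in an affine space $\bA^R$ on which a diagonalizable group $\Gamma$ acts. Let $f = (f_1, \dots, f_s)$ be a system of $\Gamma$-homogeneous polynomials. We call $f$ \emph{nondegenerate} if each of its subsystems is nondegenerate for its Newton polytopes in the sense of Khovanskii (Definition \ref{def:Systems}). This holds when the coefficients are general, for any prescribed monomials.

\begin{theorem}[See Section \ref{sect:Host}]\label{thm:Main}
Let $\cX \subseteq \cS$ be a smooth closed substack that satisfies one of the following conditions:
\begin{itemize}
  \item[(A)] $\cX$ is the closure of the zero locus of a nondegenerate system in the open torus of $\cS$.
  \item[(B)] $\cX$ has codimension $s$ and is the zero scheme of sections of $s$ line bundles that are pulled back from ample line bundles on the coarse space of $\cS$.
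\end{itemize}
Then $\cX$ is a Fano visitor.
\end{theorem}

The theorem concerns the derived category of the stack $\cX$ itself, including the contributions of the stabilizers. Condition (B) involves no generality assumption.

\subsection{Weighted complete intersections, quotients, and singularities}
Let $\cP(a_0, \dots, a_n)$ be the weighted projective stack. A complete intersection in it is \emph{quasi-smooth} if its affine cone is smooth away from the origin.

\begin{corollary}[See Section \ref{sect:WCI}]\label{cor:WCI}
Let $\cX \subseteq \cP(a_0, \dots, a_n)$ be a quasi-smooth complete intersection of positive dimension and multidegree $(d_1, \dots, d_s)$. If $\cX$ is general in its family, or if every $a_j$ divides every $d_i$, then $\cX$ is a Fano visitor.
\end{corollary}

For instance, this applies to the general orbifold K3 surface in each of Reid's 95 families. We use the family of sextics in $\cP(1,1,2,2)$ as a running example; see Examples \ref{ex:Sextic}, \ref{ex:SexticBlowup}, \ref{ex:SexticHost}.

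\begin{corollary}[See Section \ref{sect:Quotients}]\label{cor:Quotients}
The following stacks are Fano visitors:
\begin{itemize}
  \item[(i)] $[Z/G]$, where $G \subset GL_{n+1}(\bC)$ is finite abelian and $Z \subseteq \bP^n$ is a smooth complete intersection of $G$-invariant forms whose degrees are divisible by the exponent of $G$;
  \item[(ii)] $[(C_1 \times \cdots \times C_k)/G]$, where each $C_l \to \bP^1$ is a Galois cover with abelian group $G_l$, and $G \subseteq G_1 \times \cdots \times G_k$ is any subgroup.
\end{itemize}
For $k=2$, so is the minimal resolution of $(C_1 \times C_2)/G$.
\end{corollary}

Part (i) includes the classical Godeaux surface. By \cite{BGS13}, its derived category has an admissible subcategory with vanishing Hochschild homology and Grothendieck group $\bZ/5$. This quasi-phantom therefore occurs on a Fano manifold.

\begin{corollary}[See Section \ref{sect:Sing}]\label{cor:Sing}
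Let $W$ be a weighted homogeneous polynomial with positive integer weights and an isolated critical point. If $W$ is nondegenerate, or if all weights divide its degree, then the graded singularity category of $W$ embeds into the derived category of a Fano manifold. This applies to all invertible polynomials.
\end{corollary}

\subsection{Removing stabilizers and gaining positivity}
The proof has two steps. In the first (Theorem \ref{thm:Destack}), we embed $D^b(\cX)$ into the derived category of a complete intersection $X$ in a smooth toric \emph{variety}. The weighted blowup attached to an element of a stabilizer lowers the orders of stabilizers, and it enlarges the derived category if the element has age at least $1$. Passing to a suitable projective bundle raises all ages to at least $1$ without raising the orders. We alternate between these two operations.

In the second step, we repeat each homogeneous coordinate many times and extend the equations of $X$. This moves the anticanonical class into the ample cone. We then recover $X$ by one application of the Cayley trick for each coordinate. Conditions (A) and (B) ensure that all intermediate varieties are smooth (Proposition \ref{prop:Transverse}).

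\subsection{Related works and remaining cases}
Bergh-Lunts-Schn\"urer \cite{BLS16} embedded the derived category of any smooth projective Deligne-Mumford stack into that of a smooth projective variety. They use destackification \cite{Bergh17} and categorical gluing, with no control of the canonical class. Our comparison of derived categories under a weighted blowup is a case of the principle of Kawamata \cite{Kawamata05}, and we prove it by the window argument of \cite{Segal11,HL15,BFK19}. The idea of enlarging the ambient space before applying the Cayley trick is due to \cite{KKLL17}. Repeating homogeneous coordinates is the simplicial wedge construction; see \cite{BBCG15}.

We do not settle Bondal's question in general. Nor do we treat special quasi-smooth complete intersections that satisfy neither (A) nor (B), or quotients by non-abelian groups.

\subsection{Organization of the paper}
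Section \ref{sect:Toric} fixes notation and describes the two toric operations. Section \ref{sect:Destack} removes the stabilizers, and Section \ref{sect:Fano} constructs the hosts. The corollaries are deduced in Section \ref{sect:Applications}.

\section{Toric stacks and complete intersections}\label{sect:Toric}
In this section, we set up the objects and operations used in the proof. We write $\ee(t) := \exp(2\pi\sqrt{-1}\,t)$. The support $\supp(x)$ of a vector $x$ is the set of indices of its nonzero entries.

\subsection{Notations on toric stacks}
Let $\Gamma$ be a diagonalizable group with character group $\hG$, written additively. Let $(\chi_j)_{j \in R}$ be a nonempty finite family of characters, which defines an action of $\Gamma$ on $\bA^R$, and let $\theta \in \hG_\bQ$. A subset $I \subseteq R$ is \emph{stable} if $\theta \in \sum_{j \in I} \bQ_{\ge 0}\chi_j$. We call these data a \emph{presentation} if:
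\begin{itemize}
  \item some linear form on $\hG_\bQ$ is positive on every $\chi_j$;
  \item $R$ is stable, and $(\chi_j)_{j \in I}$ spans $\hG_\bQ$ for every stable $I$.
\end{itemize}
The minimal stable sets then index bases of $\hG_\bQ$ in which $\theta$ has positive coordinates. Hence a small perturbation of $\theta$ does not change the stable sets. Moreover, for every stable $I$,
\begin{equation}\label{eqn:Positive}
  \theta \in \sum_{j \in I} \bQ_{>0}\chi_j.
\end{equation}
We set
$$
  U := \{x \in \bA^R : \supp(x) \text{ is stable}\}, \qquad \cS := [U/\Gamma].
$$
This is a smooth toric Deligne-Mumford stack with projective coarse space, and every such stack has a presentation. A point with support $I$ has the finite stabilizer $\Gamma_I := \bigcap_{j \in I} \ker \chi_j$. Let $m(\cS)$ be the largest order of a stabilizer. It is attained on a minimal stable set.

A character $\eta$ defines a line bundle $\cO(\eta)$. We call $\eta$ \emph{Cartier} if it is trivial on all stabilizers, and \emph{ample} if it defines the same stable sets as $\theta$. In the standard presentation of \cite{BCS05}, the ample Cartier characters give exactly the pullbacks of ample line bundles on the coarse space. If $m(\cS) = 1$, then $\cS$ is a smooth projective variety with anticanonical bundle $\cO(\sum_j \chi_j)$, and ample characters give ample line bundles.

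\subsection{Systems of equations}
A \emph{system} is a tuple $f = (f_1, \dots, f_s)$ of nonzero polynomials on $\bA^R$, homogeneous of degrees $\eta_1, \dots, \eta_s \in \hG$. We write
$$
  Z(f) := \{x \in U : f(x) = 0\}, \qquad \cX(f) := [Z(f)/\Gamma].
$$
We also record finite sets $A_i \subset \bZ_{\ge 0}^R$ of exponents of monomials of degree $\eta_i$, such that $A_i$ contains all exponents occurring in $f_i$. For $v \in \bQ^R$, let $\ini_v f_i$ be the sum of the terms of $f_i$ of least $v$-weight.

\begin{definition}\label{def:Systems}
The system $f$ is:
\begin{itemize}
  \item \emph{transverse} if $df_1, \dots, df_s$ are linearly independent at every point of $Z(f)$;
  \item \emph{free} if for every $i$ and every stable $I$, some $a \in A_i$ has $\supp(a) \subseteq I$;
  \item \emph{nondegenerate} if for every $E \subseteq \{1, \dots, s\}$ and $v \in \bQ^R$, the polynomials $\ini_v f_i$, $i \in E$, have linearly independent differentials at each of their common zeros in $(\bC^*)^R$.
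\end{itemize}
\end{definition}

The degrees of a free system are Cartier. A system with prescribed monomials and general coefficients is nondegenerate by Bertini's theorem \cite{Khovanskii77}.

\begin{lemma}\label{lem:Fixed}
Let $f$ be transverse with Cartier degrees, and let $H \subseteq \Gamma$ fix $x \in Z(f)$. Then $df_1, \dots, df_s$ remain independent at $x$ after restriction to the coordinate subspace $(\bA^R)^H$.
\end{lemma}

\begin{proof}
Each $f_i$ is $H$-invariant. Thus $df_i(x)$ involves only those $dx_j$ with $\chi_j|_H$ trivial.
\end{proof}

\begin{lemma}\label{lem:Ample}
Let $\eta$ be ample and Cartier, and let $A$ be the set of exponents of all monomials of degree $\eta$. Then every $a \in A$ has stable support. For every stable $I$ and $j \in I$, there is $a \in A$ with $j \in \supp(a) \subseteq I$.
\end{lemma}

\begin{proof}
The first claim is immediate from ampleness. Consider the polytope of $a \in \bQ_{\ge 0}^I$ with $\sum a_k\chi_k = \eta$ in $\hG_\bQ$. By \eqref{eqn:Positive} applied to $\eta$, it has a vertex $a$ with $a_j > 0$. The support $B$ of $a$ is a minimal stable set. Since $\eta$ is trivial on $\Gamma_B$, it is an integral combination of the $\chi_k$, $k \in B$, in $\hG$. By linear independence the coefficients are the $a_k$. Hence $a \in A$.
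\end{proof}

\begin{example}\label{ex:Sextic}
For $\cP(1,1,2,2)$ we have $\Gamma = \bC^*$, $(\chi_1, \dots, \chi_4) = (1,1,2,2)$, and $m(\cS) = 2$. The degree $6$ is ample and Cartier. A quasi-smooth sextic is an orbifold K3 surface with three points of stabilizer $\mu_2$, which lie on the line $x_1 = x_2 = 0$.
\end{example}

\subsection{Projective bundles}\label{sect:Bundles}
Let $\Psi \subset \hG$ be a finite generating set containing $0$, and let $M \ge 1$. The projective bundle
$$
  \cS' := \bP\Big(\bigoplus_{\psi \in \Psi} \cO(\psi)^{\oplus M}\Big) \to \cS
$$
has a presentation with group $\Gamma \times \bC^*$. The old coordinates have degrees $(\chi_j, 0)$, there are $M$ new coordinates of degree $(\psi, 1)$ for each $\psi$, and $\theta' = (\theta, \epsilon)$ for a small $\epsilon > 0$. A set is stable exactly when it contains an old stable set and a new coordinate.

A system $f$ on $\cS$ is also a system $f'$ on $\cS'$, and the three properties of Definition \ref{def:Systems} are preserved. Since $\cX(f') \to \cX(f)$ is a projective bundle, the pullback functor is fully faithful.

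\subsection{Weighted blowups}\label{sect:Blowups}
Let $g \in \Gamma$ and $0 \ne c \in \bQ_{\ge 0}^R$ satisfy $\chi_j(g) = \ee(c_j)$ for all $j$, and suppose that
$$
  F := \{j \in R : c_j = 0\}
$$
is stable. Then $g \in \Gamma_F$ has finite order $r$, and $rc \in \bZ^R$. We add a coordinate $e$ and let
$$
  \Gamma' := (\Gamma \times \bC^*) \big/ \langle (g^{-1}, \ee(1/r)) \rangle
  \quad \text{act by} \quad
  (\gamma, t)\cdot(x, e) = \big( (\chi_j(\gamma)t^{rc_j}x_j)_j, \ t^{-r}e \big).
$$
The characters of $\Gamma'$ are the pairs $(\psi, n) \in \hG \oplus \bZ$ with $\psi(g) = \ee(n/r)$. The coordinates have degrees $(\chi_j, rc_j)$ and $(0,-r)$. We take $\theta' = (\theta, \epsilon)$ for a small $\epsilon > 0$.

\begin{lemma}\label{lem:BlowupStable}
These data form a presentation. For $I \subseteq R$:
\begin{itemize}
  \item $I \cup \{e\}$ is stable if and only if $I$ is stable for $\cS$ and $I \not\subseteq F$;
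  \item $I$ is stable if and only if $I \cap F$ is stable for $\cS$ and $I \not\subseteq F$.
\end{itemize}
The minimal stable sets are of two kinds, where $B$ is a minimal stable set for $\cS$:
\begin{itemize}
  \item[(i)] $B \cup \{e\}$ with $B \not\subseteq F$. The map $\gamma \mapsto (\gamma, 1)$ identifies $\Gamma_B$ with its stabilizer.
  \item[(ii)] $B \cup \{k\}$ with $B \subseteq F$ and $k \in R \setminus F$. Its stabilizer has order $c_k|\Gamma_B|$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the function $r\sum_j a_jc_j$ on the polytope of $a \in \bQ_{\ge 0}^I$ with $\sum_j a_j\chi_j = \theta$. The set $I \cup \{e\}$ is stable when this function takes a value $\ge \epsilon$, and $I$ is stable when it takes the value $\epsilon$. For small $\epsilon$, this gives the stated conditions by \eqref{eqn:Positive}. The spanning condition and the list of minimal sets follow. If $\ell$ is positive on the $\chi_j$, then $(\ell, -\delta)$ is positive on the new degrees for small $\delta > 0$.

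The stabilizer of $e \neq 0$ is $(\Gamma \times \mu_r)/\langle (g^{-1}, \ee(1/r)) \rangle \cong \Gamma$, which gives (i). In (ii), the stabilizer in $\Gamma \times \bC^*$ is defined by $\gamma \in \Gamma_B$ and $t^{rc_k} = \chi_k(\gamma)^{-1}$. It has order $rc_k|\Gamma_B|$, and we divide by a subgroup of order $r$.
\end{proof}

For $g = 1$ and $c$ the indicator vector of a pair $\{j,k\}$, this is the ordinary blowup of $\{x_j = x_k = 0\}$.

The substitution $x_j \mapsto x_je^{c_j}$ is locally a submersion of tori. It carries the initial form for the weight $v + v_ec$ to the initial form for $(v, v_e)$. Hence it preserves nondegeneracy, as does division by a monomial.

\subsection{Reduction to free systems}

\begin{proposition}\label{prop:Reduction}
It suffices to prove Theorem \ref{thm:Main} for $\cX = \cX(f)$, where $f$ is a free transverse system of one of the following types:
\begin{itemize}
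  \item[(A)] $f$ is nondegenerate, and $A_i$ is the set of exponents occurring in $f_i$;
  \item[(B)] each $\eta_i$ is ample and Cartier, and $A_i$ is the set of all exponents of degree $\eta_i$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (B), freeness follows from Lemma \ref{lem:Ample}.

In case (A), consider for each $i$ the ideal generated by the monomials of $f_i$. Monomial ideals become locally principal after finitely many blowups of intersections of two boundary divisors \cite{Goward05}. We perform these blowups, pull back each $f_i$, and divide it by the greatest common divisor of its monomials. The remaining monomials generate a locally principal ideal with no divisorial zeros, which is the unit ideal. The resulting system $f'$ is therefore free and nondegenerate.

By freeness, the restriction of $f'_i$ to the torus orbit with stable support $I$ is its initial form for the indicator vector of the complement of $I$. So the differentials of $f'$ are independent along its zeros on every orbit. Thus $f'$ is transverse, and the part of $\cX(f')$ in the open torus is dense. We obtain a representable proper birational morphism $\pi: \cX(f') \to \cX$ of smooth stacks. Then $R\pi_*\cO = \cO$, and $L\pi^*$ is fully faithful by the projection formula.
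\end{proof}

\section{Removing stabilizers}\label{sect:Destack}
In this section, $f$ is a free transverse system on $\cS$. Let $g \in \Gamma$ fix a point of $U$. We define $c(g) \in [0,1)^R$ by $\chi_j(g) = \ee(c_j(g))$, and set
$$
  \age(g) := \sum_{j \in R} c_j(g).
$$
If $\age(g) > 0$, the \emph{blowup at $g$} is the construction of Section \ref{sect:Blowups} with $c = c(g)$, together with the system
$$
  f'_i(x,e) := f_i\big((x_je^{c_j})_j\big), \qquad A'_i := \{(a, \langle a, c\rangle) : a \in A_i\}.
$$
The exponents $\langle a, c\rangle$ are integers because $\eta_i(g) = 1$, and $f'_i$ has degree $(\eta_i, 0)$. The system $f'$ is free by Lemma \ref{lem:BlowupStable}.

\begin{theorem}\label{thm:Destack}
There is a finite sequence of projective bundles and blowups at group elements that transforms $(\cS, f)$ into a free transverse system on a smooth projective toric variety. Its zero locus $X$ admits a fully faithful functor $D^b(\cX(f)) \to D^b(X)$.
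\end{theorem}

\subsection{Blowups at elements of age at least one}

\begin{proposition}\label{prop:Window}
If $\age(g) \ge 1$, then the system $f'$ on the blowup at $g$ is transverse, and there is a fully faithful functor $D^b(\cX(f)) \to D^b(\cX(f'))$.
\end{proposition}

\begin{proof}
Put $N := R \setminus F$ and write $x = (x_F, x_N)$. Consider the open set
$$
  U_0 := (U \times \bC^*) \cup \{(x,e) : (x_F, 0) \in U\},
$$
and let $Z_0 \subseteq U_0$ be the zero locus of $f'$. Where $e \ne 0$, the $df'_i$ are independent along $Z_0$ because $f$ is transverse. Where $e = 0$ we have $f'(x,0) = f(x_F, 0)$, and they are independent by Lemma \ref{lem:Fixed}. So $Z_0$ is smooth. With $Z^g := Z(f)^g$, the closed subsets
$$
  T_- := Z_0 \cap \{e = 0\} = Z^g \times \bA^N, \qquad T_+ := Z_0 \cap \{x_N = 0\} = Z^g \times \bA^1
$$
are cut out by the regular sequences $e$ and $x_N$. Set $Z_\pm := Z_0 \setminus T_\pm$. Then
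$$
  [Z_-/\Gamma'] \cong \cX(f), \qquad [Z_+/\Gamma'] = \cX(f'),
$$
the first by setting $e = 1$ and the second by Lemma \ref{lem:BlowupStable}. In particular, $f'$ is transverse.

Let $\cW \subseteq D^b([Z_0/\Gamma'])$ be the thick subcategory generated by the line bundles $\cO(\psi, n)$ with $0 \le n < r$. We claim that both restrictions $\cW \to D^b([Z_\pm/\Gamma'])$ are fully faithful. Grade functions by the second component of their degree, so that $x_j$ has weight $rc_j$ and $e$ has weight $-r$. The morphisms between generators are isotypic parts of the cohomology of $\cO$, of weight strictly between $-r$ and $r$. So it suffices to show that the local cohomology groups $H^*_{T_\pm}(Z_0, \cO)$ vanish in those weights.

The local cohomology sheaf along $T_-$ has an exhaustive filtration with graded pieces $e^{-n}\cO_{T_-}$, $n \ge 1$. Their cohomology has weights $\ge r$. Along $T_+$, the graded pieces are $x_N^{-a}\cO_{T_+}$ with $a \in \bZ_{>0}^N$. Their cohomology has weights $\le -r\age(g) \le -r$. This proves the claim.

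Every $\psi \in \hG$ lifts to a character $(\psi, n)$ with $0 \le n < r$. So the image of $\cW$ in $D^b(\cX(f))$ contains every $\cO(\psi)$. The image is thick, because $\cW$ is idempotent complete and the restriction is fully faithful. Since $Z(f)$ is quasi-affine, every coherent sheaf on $\cX(f)$ has a left resolution by finite sums of these line bundles. Since $\cX(f)$ has finite homological dimension, the sheaf is a direct summand of a sufficiently long truncation of this resolution. Hence $\cW \to D^b(\cX(f))$ is an equivalence. Composing its inverse with the restriction to $Z_+$ gives the required functor.
\end{proof}

\begin{example}\label{ex:SexticBlowup}
In Example \ref{ex:Sextic}, the element $g = -1$ has $c(g) = (\frac12, \frac12, 0, 0)$ and age $1$. After the blowup at $g$, the degrees of $x_1, x_2, x_3, x_4, e$ in a suitable basis are the columns of
$$
  \begin{bmatrix} 1 & 1 & 0 & 0 & -2 \\ 0 & 0 & 1 & 1 & 1 \end{bmatrix}.
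$$
The ambient space is a $\bP^2$-bundle over $\bP^1$ whose ample cone is the open positive quadrant. The equation has degree $(0,3)$.
\end{example}

\subsection{Proof of Theorem \ref{thm:Destack}}
It suffices to lower $m := m(\cS)$ when $m > 1$.

We first pass to the projective bundle of Section \ref{sect:Bundles} with $M = m$. Each new stabilizer injects into an old one, so it has order at most $m$. Let $(\gamma, t)$ be a nontrivial element of a new stabilizer. The numbers $\psi(\gamma)t$, $\psi \in \Psi$, are not all equal to $1$, since $\Psi$ contains $0$ and generates $\hG$. Hence $(\gamma,t)$ acts on at least $m$ coordinates by a nontrivial root of unity of order at most $m$. Its age is therefore at least $1$. In particular, the following holds:
\begin{itemize}
  \item[$(*)$] All stabilizers have order at most $m$. If $B$ is minimal stable and $|\Gamma_B| = m$, then every nontrivial element of $\Gamma_B$ has age at least $1$.
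\end{itemize}

Suppose that such a set $B$ exists. We blow up at a nontrivial $g \in \Gamma_B$, so that $B \subseteq F$. In Lemma \ref{lem:BlowupStable}, the sets of kind (ii) have stabilizers of order less than $m$, because $c_k < 1$. The sets of kind (i) keep their stabilizers and ages, and $B$ does not give rise to one. So $(*)$ is preserved, and the number of minimal stable sets with stabilizer of order $m$ drops.

After finitely many blowups, all stabilizers have order less than $m$. Each step preserves freeness and transversality and gives a fully faithful functor, by Section \ref{sect:Bundles} and Proposition \ref{prop:Window}. \qed

\subsection{The original coordinates}\label{sect:Original}
For case (B), we need to relate the output of Theorem \ref{thm:Destack} to its input. We mark the input data by a superscript $0$ and denote its coordinates by $y_j$, $j \in R^0$. At each stage we have $R \supseteq R^0$, and the system is obtained from $f^0$ by a substitution
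\begin{equation}\label{eqn:Substitution}
  y_j = \prod_{\rho \in R} x_\rho^{w_{j\rho}}, \qquad w_{j\rho} \in \bQ_{\ge 0}, \qquad w_{j\rho} = \delta_{j\rho} \ \text{ for } \rho \in R^0.
\end{equation}
A projective bundle adds zero columns to the matrix $w$. The blowup at $g$ adds the column $w\,c(g)$.

\begin{lemma}\label{lem:Original}
At each stage the following hold:
\begin{itemize}
  \item[(i)] If an element of $\Gamma$ acts on $\bA^R$ by $\ee(v)$, where $v \in \bQ^R$, then an element of $\Gamma^0$ acts on $\bA^{R^0}$ by $\ee(wv)$.
  \item[(ii)] Let $J \subseteq R^0$ and $k \in R^0$ be such that $\chi^0_k$ is trivial on $\Gamma^0_J$. If $\rho \in R \setminus R^0$ and $w_{k\rho} > 0$, then $w_{j\rho} > 0$ for some $j \in J$.
\end{itemize}
\end{lemma}

\begin{proof}
Both claims hold initially and are preserved by projective bundles. Consider the blowup at $g$, with $c = c(g)$.

For (i), let $(\gamma, \ee(u))$ act by $\ee(v, v_e)$. Then $v_e = n - ru$ for some $n \in \bZ$, and $\gamma g^n$ acts on $\bA^R$ by $\ee(v + v_ec)$. The new matrix sends $(v, v_e)$ to $w(v + v_ec)$, so (i) follows by induction.

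For (ii), suppose that $(wc)_j = 0$ for all $j \in J$. By (i), $\ee(wc)$ is the action of an element of $\Gamma^0_J$, so $(wc)_k$ is an integer. Any $\rho \in R \setminus R^0$ with $c_\rho > 0$ has $w_{j\rho} = 0$ for all $j \in J$, and hence $w_{k\rho} = 0$ by induction. Thus $(wc)_k = c_k \in [0,1)$, which forces $(wc)_k = 0$.
\end{proof}

\section{Fano hosts}\label{sect:Fano}
In this section, we prove Theorem \ref{thm:Main}. We start from a system $f^0$ as in Proposition \ref{prop:Reduction} and apply Theorem \ref{thm:Destack}. This gives a free transverse system $f$ on a smooth projective toric variety $S = U/\Gamma$, with zero locus $X$. In case (A), $f$ is again nondegenerate and $A_i$ is again the set of exponents of $f_i$. It remains to find a Fano host for $X$.

\subsection{Repeating coordinates}
Choose integers $m_\rho \ge 2$, $\rho \in R$, such that
\begin{equation}\label{eqn:Kappa}
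  \kappa := \sum_{\rho \in R} m_\rho\chi_\rho - \sum_{i=1}^s \eta_i
\end{equation}
is ample. This is possible by \eqref{eqn:Positive}: we can make $\sum m_\rho\chi_\rho$ an arbitrarily large multiple of $\theta$.

For each $\rho$, we add a vector $x'_\rho$ of $m_\rho$ new coordinates of degree $\chi_\rho$, which we call \emph{primed}. We call $(x_\rho, x'_\rho)$ the $\rho$-th \emph{block}. With the same $\Gamma$ and $\theta$, we obtain a presentation whose open set $\tU$ consists of the points at which the nonzero blocks form a stable set. The action remains free, so $\tS := \tU/\Gamma$ is a smooth projective variety. The line bundle $\cO(\kappa)$ is ample on $\tS$.

A \emph{lift} of $a \in A_i$ is a monomial of degree $a_\rho$ in the $\rho$-th block for every $\rho$. An \emph{extension} $\tf_i$ of $f_i$ is the sum of $f_i$ and a linear combination of lifts of elements of $A_i$, each involving a primed coordinate. The extensions form an affine space.

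\subsection{Transversality of a general extension}

\begin{proposition}\label{prop:Transverse}
For a general extension $\tf$, the following holds. Let $z \in \tU$ be a zero of $\tf$, and put $I' := \{\rho : x'_\rho(z) \ne 0\}$. Then $d\tf_1, \dots, d\tf_s$ are independent at $z$ after restriction to the subspace $\{x'_\rho = 0 \text{ for all } \rho \notin I'\}$.
\end{proposition}

\begin{proof}
For $I' \subseteq I \subseteq R$ with $I$ stable, let $T \subseteq \tU$ be the locus where the nonzero blocks are indexed by $I$ and the nonzero $x'_\rho$ by $I'$. It is smooth and lies in the stated subspace. There are finitely many such loci, so we may fix one.

Call $i$ \emph{movable} if some $a \in A_i$ has $\supp(a) \subseteq I$ and $\supp(a) \cap I' \ne \emptyset$. In that case, at each point of $T$, some lift that involves a primed coordinate is nonzero. If $i$ is not movable, all such lifts vanish on $T$, so $\tf_i|_T = f_i|_T$. Let $E$ be the set of indices that are not movable.

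Suppose that the $f_i|_T$, $i \in E$, have independent differentials along their common zero locus $T_E$. The variety of pairs $(z, \tf)$ with $z \in T_E$ and $\tf(z) = 0$ is then an affine bundle over $T_E$, cut out transversally by the movable equations. By generic smoothness, the differentials of a general $\tf|_T$ are independent along its zeros. This proves the proposition on $T$ under our supposition.

\smallskip
\emph{Case (A).} For $i \in E$, freeness shows that $f_i|_T$ is the initial form of $f_i$ for the indicator vector of $R \setminus I$. It involves only the coordinates $x_\rho$ with $\rho \in I \setminus I'$, and these are nonzero on $T$. So the supposition follows from nondegeneracy.

\smallskip
\emph{Case (B).} With the notation of Section \ref{sect:Original}, put
$$
  J := \{j \in R^0 : w_{j\rho} = 0 \text{ for all } \rho \notin I\}.
$$
Under \eqref{eqn:Substitution}, an exponent $a \in A_i^0$ becomes an exponent supported in $I$ exactly when $\supp(a) \subseteq J$. We may assume $s \ge 1$. Then $J$ is stable, by freeness and Lemma \ref{lem:Ample}.

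If $w_{j\rho} > 0$ for some $j \in J$ and $\rho \in I'$, then Lemma \ref{lem:Ample} shows that every $i$ is movable, and we are done. We may therefore assume that
\begin{equation}\label{eqn:Vertical}
  w_{j\rho} = 0 \qquad \text{for all } j \in J, \ \rho \in I'.
\end{equation}
In this situation we prove the conclusion for every extension. Let $K \supseteq J$ be the set of $k \in R^0$ such that $\chi^0_k$ is trivial on $\Gamma^0_J$. For $k \in K$, we make two observations:
\begin{itemize}
  \item Every $\rho \notin R^0$ with $w_{k\rho} > 0$ lies in $I \setminus I'$. Indeed, Lemma \ref{lem:Original}(ii) gives $j \in J$ with $w_{j\rho} > 0$, and we apply the definition of $J$ and \eqref{eqn:Vertical}.
  \item Consequently, $k \in I$ if and only if $k \in J$. In either case $k \notin I'$, by \eqref{eqn:Vertical}.
\end{itemize}

Let $z \in T$ be a zero of $\tf$, and let $L$ be the affine subspace through $z$ on which only the $x_k$, $k \in K$, vary. It lies in the stated subspace. We compute $\tf_i|_L$ term by term. Let $a \in A^0_i$.

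If $a_j > 0$ for some $j \notin K$, then $w_{j\rho} > 0$ for some $\rho \notin I$. Either $\rho = j$ or $\rho \notin R^0$, so $\rho \notin K$. Thus the $\rho$-th block vanishes on $L$, and so do all lifts of the transform of $a$.

If $\supp(a) \subseteq K$, the two observations show that every block involved has zero primed part on $L$. Only the unprimed lift survives. It equals $y^a$, where
$$
  y_k = x_k \prod_{\rho \notin R^0, \ w_{k\rho} > 0} x_\rho(z)^{w_{k\rho}} \qquad (k \in K)
$$
for a fixed choice of logarithms of the nonzero numbers $x_\rho(z)$.

These formulas identify $L$ with $\bA^K$, and $\tf|_L$ w ith $f^0|_{\bA^K}$. The point $z$ corresponds to a point of $Z(f^0)$ with support $J$. Since $\bA^K$ is the fixed subspace of $\Gamma^0_J$, the differentials are independent by Lemma \ref{lem:Fixed}.
\end{proof}

\subsection{Construction of the host}\label{sect:Host}
We use the Cayley trick in the following form.

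\begin{theorem}[{\cite[Proposition 2.10]{Orlov06}}]\label{thm:Orlov}
Let $V$ be smooth and projective. Let $\sigma$ be a section of a vector bundle $\mathcal{E}$ of rank at least $2$ that is transverse to the zero section, with zero locus $V_0$. Let $H$ be the divisor defined by $\sigma$ in the bundle of lines in $\mathcal{E}^\vee$. Then there is a fully faithful functor $D^b(V_0) \to D^b(H)$.
\end{theorem}

Fix $\tf$ as in Proposition \ref{prop:Transverse}. Let $p_\rho$ be the vector of homogeneous coordinates on $\bP_\rho := \bP^{m_\rho - 1}$, and put $q_\rho := \langle x'_\rho, p_\rho\rangle$. For disjoint subsets $P, Q \subseteq R$, define
$$
  Y(P,Q) := \big\{ \tf = 0, \quad x'_\rho = 0 \ (\rho \in P), \quad q_\rho = 0 \ (\rho \in Q) \big\} \ \subseteq \ \tS \times \prod_{\rho \in Q} \bP_\rho.
$$

\begin{lemma}\label{lem:Smooth}
The defining equations of $Y(P,Q)$ have independent differentials at each of its points.
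\end{lemma}

\begin{proof}
We work in homogeneous coordinates at a point $(z,p)$. Let $I'$ be as in Proposition \ref{prop:Transverse}; it is disjoint from $P$. Consider a linear relation among the differentials.

For $\rho \in Q \cap I'$, the form $dq_\rho$ is the only one that involves $dp_\rho$, so its coefficient vanishes. For $\rho \in Q \setminus I'$, we have $dq_\rho = \langle dx'_\rho, p_\rho\rangle \ne 0$. These forms, and the components of $dx'_\rho$ for $\rho \in P$, vanish on the subspace of Proposition \ref{prop:Transverse}. Hence the coefficients of the $d\tf_i$ vanish. The remaining forms involve pairwise disjoint sets of coordinates, so the relation is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Let $\rho \notin P \cup Q$. By Lemma \ref{lem:Smooth}, Theorem \ref{thm:Orlov} applies to the section $x'_\rho$ of $\cO(\chi_\rho)^{\oplus m_\rho}$ on $Y(P,Q)$. It gives a fully faithful functor
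$$
  D^b\big(Y(P \cup \{\rho\}, Q)\big) \to D^b\big(Y(P, Q \cup \{\rho\})\big).
$$
We have $Y(R, \emptyset) = X$. Moving the indices from the first argument to the second one at a time, we embed $D^b(X)$ into $D^b(Y)$, where $Y := Y(\emptyset, R)$.

The variety $\tS$ has anticanonical class $\sum_\rho (m_\rho + 1)\chi_\rho$. The equation $q_\rho$ has degree $\chi_\rho$ on $\tS$ and degree $1$ on $\bP_\rho$. By adjunction and \eqref{eqn:Kappa},
$$
  \omega_Y^{-1} \cong \Big( \cO(\kappa) \otimes \bigotimes_{\rho \in R} \cO_{\bP_\rho}(m_\rho - 1) \Big)\Big|_Y,
$$
which is ample. Thus the connected components $Y_1, \dots, Y_n$ of $Y$ are Fano manifolds.

If $n > 1$, we replace $Y$ by the Fano manifold $Y_1 \times \cdots \times Y_n \times (\bP^1)^n$. We embed $D^b(Y_l)$ by pulling back and twisting by $\cO(1)$ from the $l$-th copy of $\bP^1$. These functors are fully faithful because $H^{>0}(Y_l, \cO) = 0$ for all $l$. Their images are mutually orthogonal because $H^*(\bP^1, \cO(-1)) = 0$.
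\end{proof}

\begin{example}\label{ex:SexticHost}
In Example \ref{ex:SexticBlowup}, we may take $(m_1, m_2, m_3, m_4, m_e) = (3,2,2,2,2)$, which gives $\kappa = (1,3)$. Every quasi-smooth sextic in $\cP(1,1,2,2)$ then has its derived category embedded in that of the smooth variety $Y(\emptyset, R)$, which has ample anticanonical bundle and dimension
$$
  \dim X + \sum_{\rho} (2m_\rho - 2) = 14.
$$
\end{example}

\section{Applications}\label{sect:Applications}

\subsection{Weighted complete intersections}\label{sect:WCI}

\begin{proof}[Proof of Corollary \ref{cor:WCI}]
If every $a_j$ divides every $d_i$, then the $d_i$ are ample and Cartier, and (B) applies.

Now let $\cX$ be general. It is smooth and connected, hence irreducible. Let $\bA^I$ be the smallest coordinate subspace containing its cone. Then $\cX$ is the closure in $\cP((a_j)_{j \in I})$ of its intersection with the open torus. This intersection is defined by those $f_i|_{\bA^I}$ that are nonzero. These have general coefficients, so (A) applies.
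\end{proof}

\subsection{Finite quotients}\label{sect:Quotients}

\begin{proof}[Proof of Corollary \ref{cor:Quotients}]
For (i), we diagonalize $G$, with characters $\psi_0, \dots, \psi_n$. Then $[\bP^n/G]$ has a presentation with $\Gamma = \bC^* \times G$ and $\chi_j = (1, \psi_j)$. Let $d$ be divisible by the exponent of $G$. An invariant form of degree $d$ has character $(d,0)$, which equals $d\chi_j$ for every $j$. This character is ample and Cartier, so (B) applies.

For (ii), consider first a single cover $C \to \bP^1$ with abelian group of exponent $n$. Choose a set of at least three points containing the branch locus, and write it as the zero set of $uv\,\ell_2(u,v) \cdots \ell_b(u,v)$ with pairwise non-proportional linear factors. By Kummer theory, $C$ is the quotient of the smooth curve
$$
  D := \big\{ z_j^n = \ell_j(z_0^n, z_1^n), \quad j = 2, \dots, b \big\} \subset \bP^b
$$
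by a subgroup of the diagonal group $\mu_n^b$.

This system is nondegenerate. If an initial form of the $j$-th equation contains $z_j^n$, then its differential involves $dz_j$, which occurs in no other equation. Any other initial form is either a monomial or $-\ell_j(z_0^n, z_1^n)$. At most one such form vanishes at a given point of the torus, and its differential there is a nonzero combination of $dz_0$ and $dz_1$.

Choose such a curve $D_l$ for each $C_l$. The equations of $\prod_l D_l$ in $\prod_l \bP^{b_l}$ are nondegenerate, since different factors use different variables. Let $H \subseteq \prod_l \mu_{n_l}^{b_l}$ be the preimage of $G$. By (A), the stack $[\prod_l D_l/H]$ is a Fano visitor. The morphism
$$
  \pi: \Big[\prod_l D_l \big/ H\Big] \to \Big[\prod_l C_l \big/ G\Big]
$$
satisfies $R\pi_*\cO = \cO$, because $\prod_l C_l$ is the quotient of $\prod_l D_l$ by the kernel of $H \to G$. So $L\pi^*$ is fully faithful, which proves (ii).

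For a finite group acting faithfully on a smooth projective surface, the derived category of the minimal resolution of the quotient embeds into that of the quotient stack \cite{IU15}; see also \cite[Section 2]{KL15}. This gives the last assertion.
\end{proof}

\subsection{Graded singularity categories}\label{sect:Sing}

\begin{proof}[Proof of Corollary \ref{cor:Sing}]
Let $W$ have weights $a_1, \dots, a_n$ and degree $d$. Doubling all the weights replaces its graded singularity category by the direct sum of two copies. We then add two variables $u,v$ of weight $d$. By Kn\"orrer periodicity \cite{Knorrer87}, passing from $W$ to $W + uv$ does not change the category.

The sum of the weights now exceeds the degree $2d$. By Orlov's theorem \cite{Orlov09}, the graded singularity category therefore embeds into $D^b(\cX)$, where
$$
  \cX := \{W + uv = 0\} \subset \cP(2a_1, \dots, 2a_n, d, d).
$$
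This hypersurface is quasi-smooth and irreducible, and it meets the open torus. If all $a_j$ divide $d$, then (B) applies. If $W$ is nondegenerate, then so is $W + uv$, since an initial form containing $uv$ has no critical point in the torus. In this case (A) applies.

Finally, the exponent vectors of an invertible polynomial are linearly independent. Hence none of its initial forms has a critical point in the torus.
\end{proof}

\end{document}
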